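\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\title{Fast self-assembly of squares and lines\\ by sliding two combs apart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the agitation nubot model of self-assembly, monomers follow local rules and all rigid-body motion is random. Chen, Doty, Holden, Thachuk, Woods and Yang showed that a constant number of states suffices to build an $n\times n$ square in $O(\log^2 n)$ expected time and $n\times n$ space, and a line of length $n$ in $O(n^{1/3}\log n)$ expected time. We give a simpler proof, in which both results come from one operation: a rectangle is cut into two interleaved combs, agitation slides them apart, and the gaps are filled. There are never more than two moving parts, and neither flexible bonds nor a separate synchronization routine is needed. The time analysis is a short count of level crossings, which also improves the bound for the line to $O(n^{1/3})$.
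\end{abstract}

\section{Introduction}

A molecular structure is jostled by its surroundings throughout its growth. The nubot model of Woods, Chen, Goodfriend, Dabby, Winfree and Yin~\cite{nubots} allows one to ask whether this jostling can be put to work. It is an asynchronous cellular automaton with two additional kinds of rigid-body motion: a programmable \emph{movement rule}, and uncontrolled \emph{agitation}. The movement rule builds lines and squares exponentially quickly~\cite{nubots,parallel}, and Chen, Xin and Woods~\cite{parallel} asked whether agitation can also speed up assembly.

Chen, Doty, Holden, Thachuk, Woods and Yang~\cite{agitation} showed that it can. Their square is a comb whose teeth are joined by flexible hinges. Each doubling consists of four half-doublings and a reorientation of the teeth, coordinated by synchronization rows that are grown for the purpose. Their line uses a second mechanism, a sword that is ratcheted out of a scabbard. The two mechanisms have separate time analyses, and the second relies on tail bounds for random walks.

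Here one mechanism does all of this. Two interleaved combs cannot move until the last bond between them is cut, so the motion that doubles a rectangle also synchronizes it. The thickness of one tooth carries the input to where it is needed. A single estimate bounds the sliding time for both shapes: the combs are heavy enough to slide in constant time for the square, and take time $O(n^{1/3})$ for the line.

Several ingredients are borrowed. Doubling once per input digit, comb-shaped structures, the hook, and the use of new monomers as a ratchet all appear in~\cite{agitation}; our combs can be viewed as a sword and scabbard with many blades. Signalling by a motion that waits for the last bond comes from~\cite{nubots,agitation}, and sending a bit by a choice between two motions appears in~\cite{parallel}. Our handshakes are a standard local synchronizer, as in~\cite{awerbuch}. The sliding process is a discrete Brownian ratchet~\cite{simon}, whose cube-root speed law was proved in the continuum by Depperschmidt and Pfaffelhuber~\cite{ratchet}. No result of these papers is used in the proofs.

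\subsection{Results and future work}

The \emph{input} $n\geq1$ is a horizontal, rigidly bonded line of $\lfloor\log_2 n\rfloor+1$ monomers in states $0$ and $1$ that spell $n$ in binary. The first result is Theorem~1 of~\cite{agitation}.

\begin{theorem}\label{thm:square}
In the agitation nubot model, one rule set with $O(1)$ states assembles an $n\times n$ square from every input $n$, in $O(\log^2 n)$ expected time and $n\times n$ space.
\end{theorem}

The proof is completed in Section~\ref{sec:square}. The second result, proved in Section~\ref{sec:line}, is Theorem~2 of~\cite{agitation} with a factor of $\log n$ removed.

\begin{theorem}\label{thm:line}
In the agitation nubot model, one rule set with $O(1)$ states assembles an $n\times 1$ line from every input $n$, in $O(n^{1/3})$ expected time and $n\times 5$ space.
\end{theorem}

We have made no attempt to keep the constant number of states small. We leave open whether a line can be built in polylogarithmic time within a strip of constant height.

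\section{The nubot model}\label{sec:model}

We recall the model from~\cite{nubots,agitation}, omitting the movement rule and flexible bonds, which we do not use. The grid is $\mathbb Z^2$, with the six directions $\pm\vec x,\pm\vec y,\pm\vec w$, where $\vec w=\vec y-\vec x$. A site is empty or holds a \emph{monomer} in one of finitely many states. Adjacent monomers may share a rigid \emph{bond}, and we call a component of the bond graph a \emph{body}. There are two kinds of transition.
\begin{itemize}
\item A \emph{rule} reads two adjacent sites, not both empty, in a specified orientation, together with their bond. It may change the states and the bond, and create or delete monomers at these sites.
\item An \emph{agitation} of a monomer in direction $\vec v$ translates by $\vec v$ the smallest set of bodies that contains the monomer and can be so translated without a collision.
\end{itemize}
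Each applicable rule at each pair of sites fires at rate~$1$, as does each agitation of each monomer. A system \emph{assembles} a shape if, from every reachable configuration, it almost surely reaches a translate of one fixed configuration of that shape, which is a single body to which no rule applies. It uses $a\times b$ \emph{space} if every reachable configuration fits in a translate of the rectangle $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$.

Our bonds are all horizontal or vertical. Accordingly, an \emph{edge} of a rectangle is a horizontally or vertically adjacent pair of its sites, and \emph{neighbour} and \emph{distance} refer to this square grid graph.

A \emph{stage} is a set of $O(n^2)$ tasks, each of which is completed at rate at least $1$ for as long as it is incomplete. A task survives to time $\theta$ with probability at most $e^{-\theta}$, so by the union bound a stage takes $O(\log n)$ expected time.

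\section{Synchronization by cutting bonds}

We will cut bonds in one part of a rectangle while other parts have yet to be built. The following lemma shows that nothing comes loose early, provided that each cut waits until the bonds around it have formed.

\begin{lemma}\label{lem:cut}
Let $C$ be a set of edges whose removal leaves a rectangle connected. Let $H$ be a set of edges that contains all four sides of every unit square having a side in $C$. Then the ends of each edge of $C$ are joined by a path in $H\setminus C$.
\end{lemma}

\begin{proof}
Each $e\in C$ lies on a cycle with no other edge of $C$. This cycle is the sum modulo~$2$ of the unit squares it encloses. Drop from the sum the squares with no side in $C$. What remains is a subset of $H$ that has even degrees and meets $C$ only in $e$. It therefore contains a cycle through $e$.
\end{proof}

\section{Doubling a rectangle via agitation}\label{sec:double}

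Both constructions proceed in \emph{rounds}, each of which roughly doubles one side of a rectangle (Figure~\ref{fig}). We describe a \emph{horizontal} round. A \emph{vertical} round is its image under the symmetry $(x,y)\mapsto(y,x)$ of the grid.

\begin{figure}[ht]
\begin{verbatim}
          AAAAAAAAAB     AAAAAAAAA..bB     AAAAAAAAAbbbbbbB
          ABBBBBBBBB     A.a.BBBBBBBBB     AaaaaaaBBBBBBBBB
  signal  AAAAAAAAAB     AAAAAAAAA...B     AAAAAAAAAbbbbbbB
  signal  AAAAAAAAAB     AAAAAAAAA..bB     AAAAAAAAAbbbbbbB
  signal  ABBBBBBBBB     Aa..BBBBBBBBB     AaaaaaaBBBBBBBBB
          ABBBBBBBBB     A...BBBBBBBBB     AaaaaaaBBBBBBBBB
  lane    AB......AB     A...B...A...B     AaaaaaaBAbbbbbbB
          AAAAAAAAAB     AAAAAAAAA...B     AAAAAAAAAbbbbbbB
             (1)              (2)                 (3)
\end{verbatim}
\caption{A round on a $10\times 8$ rectangle with $s=q=1$. (1) The combs $A$ and $B$, with the lane cleared. (2) Comb $B$ has slid three steps. Lower-case letters are fillers, which now keep it from sliding back more than one step. (3) The hooks have met and all gaps are filled.}\label{fig}
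\end{figure}

\subsection{Construction}

\head{The two combs.}
Consider an $a\times b$ rectangle with $a\ge7$. For the square, $b\geq7$ and we put $h=3$; for the line, $b=5$ and $h=1$. A round has two parameters, $s\in\{1,2\}$ and $q\in\{0,\dots,h\}$. Every row except the first and last has a \emph{colour}, $A$ or $B$, with no three consecutive rows alike, and the same holds for columns.

Row $1$ is the \emph{lane}, and every other row has a \emph{type}. Rows $0$ and $b-1$ have type $A$, and row $2$ has type $B$. Of the \emph{signal rows} $3,\dots,2+h$, the lowest $q$ have type $B$ and the others have type $A$. The type of any remaining row is its colour.

Put $t=a-2$. Columns $0,\dots,s-1$ form the \emph{left spine}, and column $a-1$ is the \emph{right spine}. The part of a typed row in columns $s,\dots,t$ is a \emph{tooth}. Comb $A$ consists of the left spine, the teeth of type $A$, and the sites $(x,1)$ with $s<x\le t$. Comb $B$ is the rest. The sites $(t,1)\in A$ and $(s,1)\in B$ are the \emph{hooks}. The following edges are \emph{kept}:
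\begin{itemize}
\item the edges inside a spine or a tooth;
\item the edge from each tooth to the spine of its comb, except that a signal tooth of type $B$ instead keeps its edge in column $s$ to the tooth below;
\item the edge above the hook of $B$, and the edges below the sites $(x,1)$ with $s<x\le t$.
\end{itemize}
The kept edges connect each comb. A \emph{seam} is a vertical edge between teeth of opposite types. Any eight consecutive rows include both types, and every site is within distance $9$ of an end of a seam.

Once the lane between the hooks is clear, $B$ can slide right by $d=t-1-s$. For $1\le k\le d$, column $s+k-1$ of $A$ and column $t+1-k$ of $B$ have \emph{level} $k$. They are \emph{exposed}, that is, clear of the other comb, exactly when $B$ has slid at least $k$ steps. After $d$ steps the combs overlap in just two \emph{middle columns}. Filling all gaps then gives the \emph{next rectangle}, of width
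\begin{equation}\label{eq:width}
a+d=2a-3-s .
\end{equation}

\head{The rules.}
Each monomer stores its round number modulo $4$, and enters a round with a constant-size \emph{record}, described below. There are four kinds of rule.

\begin{description}
\item[Handshake.] A monomer performs eleven handshakes with each of its neighbours in the rectangle. A handshake is a single rule application between two monomers of the same round, and a monomer finishes its $k$th handshakes before starting its $(k+1)$st. The first handshake bonds the pair. In each of the first ten, the two exchange the records they held after the preceding step, so that each monomer learns its \emph{view}: all records within distance $10$. The eleventh cuts the bond unless the edge is kept. After this, lane monomers between the hooks delete themselves, and all other monomers are \emph{ready}.

\item[Fill.] A ready monomer that finds an empty site directly above or below it, in a typed row, creates a \emph{filler} there, bonded to it. Both enter the next round.

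\item[Lock.] Two vertically adjacent ready monomers that come from columns $s$ and $t-1$, or from columns $s+1$ and $t$, bond to each other and enter the next round.

\item[Spread.] A monomer that has entered the next round, and has not finished its first handshakes, creates a bonded filler in any empty site directly above or below it in rows $0,\dots,b-1$. It also finds ready monomers directly above or below it, and adjacent ready spine monomers. All of these enter the next round.
\end{description}

A round is \emph{released} when the last edge between its combs is cut.

\head{Records.}
A record gives the colours of the monomer's row and column, the sides of the rectangle on which it lies, whether it is a filler, whether it is in a middle column, and a few control bits. Surviving monomers keep their colours and sides. A filler copies its column data from its creator. Its row data is handed down from the ready monomer from which it descends, which has this data in view because a gap spans at most seven rows. The one exception is that each middle column takes the colour opposite to that of its outer neighbour, as worked out from the views. This ensures that still no three consecutive columns are alike. A view is discarded after the first handshakes of the next round, so there are $O(1)$ states.

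\head{Control.}
The monomer at $(0,0)$ is the \emph{head}. The unread input digits form a \emph{tail} attached to its left. Before its first handshake of a round, the head may \emph{fetch} a digit: a signal walks to the far end of the tail, deletes the monomer there and returns with its digit, in $O(\log n)$ expected time. The head's record determines $q$, and Sections~\ref{sec:square} and~\ref{sec:line} arrange that $s$ can be read from every view in columns $0,\dots,3$. Each monomer can then tell which of its edges are kept, since $q$ affects only edges within distance $7$ of the head.

The round \emph{writes $q$ along the bottom side}, in the following sense. In the next rectangle, the exposed columns are those with a filler in the lane, and every column is within distance $2$ of one. In an exposed column, $q$ is the number of signal rows that agree with row $2$ on whether they hold a filler. So in the next round, every monomer in rows $0,\dots,4$ can read $q$ from its view. A vertical round likewise writes along the left side.

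\head{The last round.}
Each construction ends with a horizontal round that is never released. For the square, it differs from an ordinary round in that no edge touching the lane is cut and nothing is deleted. For the line, only the vertical edges and those of row $0$ are kept, no monomer becomes ready, and each column deletes itself from the top down to row $1$. In both cases the uncut edges connect the rectangle. In every round, a monomer of the rectangle is deleted only when it has finished its handshakes and has one bond left.

\subsection{Correctness}

After a release, let $R$ be the highest level at which a filler has been created, with $R=0$ if there is none. \emph{The lock} is the first application of Lock. Round~$1$ will start from a fully bonded rectangle, which we regard as already locked and filled.

\begin{lemma}\label{lem:correct}
When round $i$ is released, the configuration consists of the tail and the rectangle of round $i$, less any deleted lane monomers. Every monomer of the rectangle is in round $i$, and all kept edges are bonded. From then until the next release, if any:
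\begin{itemize}
\item[(a)] Before the lock there are two bodies: $A$ with its fillers and the tail, and $B$ with its fillers. Relative to $A$, comb $B$ is displaced by $X\vec x$, where $R\le X\le d$. After the lock there is one body and $X=d$.
\item[(b)] Before the lock, every monomer of round $i+1$ lies in a spine or in a column of level at most $R$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on the transitions.

\head{Agitations.}
Before the lock the combs overlap in at least two columns, and by (b) these hold only monomers of round $i$. The hook of $B$ has monomers of $A$ in directions $-\vec y$ and $-\vec w$. Since row $2$ has type $B$ and the top row has type $A$, some tooth of $B$ lies directly below a tooth of $A$. Its second monomer has monomers of $A$ in directions $\vec y$ and $\vec w$. Hence every agitation that is not horizontal moves the whole configuration.

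In each row the monomers of $A$ lie to the left of those of $B$, except for the hook of $B$. So $X$ can increase unless this hook is stopped by an undeleted lane monomer or by the other hook, which gives $X\le d$. And $X$ can decrease unless a spine is in the way, at $X=0$, or a filler of level $X$ is. A filler of level $R$ has not been deleted: that would require a handshake with its neighbour towards the middle, which by (b) is not yet in round $i+1$. So $X$ can decrease exactly when $X>R$.

\head{Entering round $i+1$.}
The neighbours of a monomer deleted in round $i+1$ are past their first handshakes, so they do not replace it. Thus Fill applies only in exposed columns, where it preserves (b) and $R\leq X$. Spread stays within a column or enters a spine. Lock applies only between different combs, and only when $X=d$. Before the lock, monomers of round $i+1$ in different combs are separated by the overlap. Therefore two monomers of round $i+1$ are adjacent exactly when their sites in the next rectangle are, handshakes occur between the intended pairs, and no bond joins the combs before the lock.

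\head{Cuts and deletions.}
Any remaining cuts of round $i$ spare its kept edges. Let $C$ be the set of edges cut so far in round $i+1$, and let $H$ be the set of edges that have had their first handshake in that round. Until the release, removing $C$ leaves the next rectangle connected. When an edge is cut, both its ends have finished their tenth handshakes, so
\begin{equation}\label{eq:near}
\text{every site within distance $9$ of either end has finished its first handshakes.}
\end{equation}
By Lemma~\ref{lem:cut}, the ends of each cut edge are joined in $H\setminus C$. So the cuts split no body, and neither does deleting monomers that have only one bond.

\head{The next release.}
It follows that until round $i+1$ is released, its ready monomers keep all their neighbours outside the lane, so that its Fill and Lock rules do not apply. At its release every seam has been cut. By~\eqref{eq:near}, every site of the next rectangle has then finished its first handshakes of round $i+1$. This is the first assertion for round $i+1$. The last two paragraphs also prove it for round $1$.
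\end{proof}

\subsection{Expected time analysis}

\begin{lemma}\label{lem:time}
Suppose that a round doubles side $a$ of an $a\times b$ rectangle. The expected time from its release to the next release, or to the end of the last round if that comes next, is $O(\log n+a^{1/3}b^{-2/3})$.
\end{lemma}

\begin{proof}
The remaining handshakes and deletions take $O(1)$ stages. From then until the lock, let $N$ be the current number of monomers.
\begin{itemize}
\item[(i)] $X$ increases by one at rate $N$ if $X<d$, and decreases by one at rate at most $N$. Indeed, agitating a monomer of $B$ to the right, or one of $A$ to the left, increases $X$.
\item[(ii)] For each $k$ with $R<k\le X$, the value of $R$ jumps to $k$ at rate at least $1$, by Fill.
\item[(iii)] If $X=d$, the lock occurs at rate at least $1$.
\end{itemize}
Let $6\mu$ be $ab$ plus the length of the tail at the release. Then $\mu\le N\le12\mu$. For the upper bound, the rectangle less than doubles. For the lower bound, the square loses at most two lanes and one tail monomer, and the line keeps row $0$ and all but one tail monomer. By Lemma~\ref{lem:ratchet} below, the lock occurs within expected time $O(1+a/(ab)^{2/3})$.

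After the lock, consider two vertically adjacent sites of the next rectangle, outside the spines and in rows of opposite types. Fill or Lock applies to them until one holds a monomer of the next round. Doing this for all such pairs is one stage, and nine stages of Spread then reach every site. A fetch, eleven stages of handshakes and at most four stages of deletions remain.
\end{proof}

The idea of the next lemma is that the walk $X$ spends not much more time at a position than at those just beyond it, and cannot spend long there without the ratchet catching.

\begin{lemma}\label{lem:ratchet}
Let $R,X,N$ be integer functions of the state of a finite continuous-time Markov chain, with $0\le R\le X\le d$ and $1\le\mu\le N\le 12\mu$. Suppose that $R$ never decreases, that $X$ changes only by $\pm1$, and that (i)--(iii) hold until the lock. Then the expected time to the lock is $O(1+d\mu^{-2/3})$.
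\end{lemma}

\begin{proof}
By (iii), the expected time spent at $X=d$ is at most $1$. Fix $y<d$, and stop the chain when $R>y$, or at the lock, or at a fixed time $\theta$, whichever is first. Let $\tau_z$ be the expected time spent at $X=z$ before stopping, and let $u_z$ be the expected integral of $N$ over that time.

The number of steps from $z$ to $z+1$ exceeds the number from $z+1$ to $z$ by at most one. By (i), $u_z\le u_{z+1}+1$ for $z<d$. Hence $u_y\le u_{y+j}+j$, and so
\[
\tau_y\le 12\,\tau_{y+j}+j/\mu \qquad (1\le j\le d-y).
\]
While $X=y+j$, the value of $R$ passes $y$ at rate at least $j$, by (ii). This happens at most once, so
\[
\sum_{j=1}^{d-y} j\,\tau_{y+j}\le1 .
\]
Put $g=\min(d-y,\lceil\mu^{1/3}\rceil)$. By the last inequality, some $j\le g$ has $\tau_{y+j}\le 2/g^2$. Therefore
\[
\tau_y\le \frac{24}{g^2}+\frac g\mu\le\frac{24}{(d-y)^2}+\frac{26}{\mu^{2/3}} .
\]
Once $R>y$, the walk never returns to $y$. Letting $\theta\to\infty$, this therefore bounds the whole expected time spent at $y$ before the lock. Summing over $y$ proves the lemma.
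\end{proof}

\section{Building squares via agitation}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
\head{Overview of construction.}
For $n\ge9$, let $\beta_j$ be the binary digit of weight $2^j$ in $n-5$, and put $a_j=\lfloor (n-5)/2^j\rfloor+5$. Then
\[
a_0=n,\qquad a_j=2a_{j+1}-5+\beta_j ,
\]
and $a_J\in\{7,8\}$ for some $J$ with $1\le J\le\log_2 n$. By~\eqref{eq:width}, a round with $s=2-\beta_j$ takes a side of length $a_{j+1}$ to one of length $a_j$. We start from an $a_J\times a_J$ square and spend one horizontal and one vertical round on each of $\beta_{J-1},\dots,\beta_0$.

\head{Initialization.}
The rightmost input monomer recognizes the empty site to its right, marks itself, and starts a finite-state signal that scans the input. If $n\le8$, the signal builds the square in place from a table. Otherwise it subtracts $5$ in place, and deletes from the left any leading zero and the two leading digits, which determine $a_J$. This leaves the tail $\beta_{J-1}\cdots\beta_0$. To its right the signal builds a fully bonded $a_J\times a_J$ square, and then puts the monomers of this square in round $1$, with alternating colours.

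\head{Passing on the digits.}
Odd rounds are horizontal and even rounds are vertical. The head fetches in round $1$ and in each even round, unless the tail is empty. It chooses $q=\beta+2e$, where $\beta$ is the digit last fetched and $e\in\{0,1\}$ is $1$ if the tail is now empty.

In round $1$, all of columns $0,\dots,3$ have the head in view and take $s=2-\beta$. Every round writes $q$ along the side that is the spine of comb $A$ in the following round, and that round takes $s=2-\beta$ from what was written. Thus rounds $2k-1$ and $2k$ both use $\beta_{J-k}$, and round $2J$ produces an $n\times n$ square.

\head{Stopping.}
In each vertical round the bottom row reads $e$. This row is part of a spine, so it survives and carries $e$ in its records into the next horizontal round. That round is the last round if $e=1$, which the monomers of rows $0,1,2$ can see. The first horizontal round to write $e=1$ is round $2J-1$, so round $2J+1$ is the last.

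By Lemma~\ref{lem:correct}, once its handshakes are over the configuration is a single body filling the $n\times n$ square, and no rule applies. The records, and hence the final states and bonds, depend only on $n$.

\head{Expected time, space and states analysis.}
Initialization and the first release take $O(\log n)$ expected time. In every round, the side being doubled is no longer than the other side. So Lemma~\ref{lem:time} gives $O(\log n)$ expected time for each of the $2J$ remaining steps, and $O(\log^2n)$ in total.

The height never exceeds $n$, and the input has length at most $n$. From the time the width starts growing towards $a_j$, the tail has at most $j$ monomers. The total width is then at most $a_j+j\le n$, because $n=a_0>a_1>\dots>a_J$. Finally, neither the states nor the rules depend on $n$.
\end{proof}

\section{Building lines via agitation}\label{sec:line}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
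Initialize as in Section~\ref{sec:square}, but build an $a_J\times5$ rectangle, or the line itself if $n\le8$. All rounds are horizontal. In each of the first $J$ rounds the head fetches a digit $\beta$. Columns $0,\dots,3$ have the head in view and take $s=2-\beta$. The head chooses $q=1$ if the tail is now empty, and $q=0$ otherwise.

Round $J$ therefore produces an $n\times5$ rectangle, and is the first to write $q=1$. As there are only five rows, every monomer reads this in round $J+1$ and treats it as the last round, which leaves only row $0$. The bounds on width and states are as for the square. By Lemma~\ref{lem:time}, the expected time is
\[
\sum_{j=1}^{J}O\bigl(\log n+a_j^{1/3}\bigr)=O(\log^2n+n^{1/3})=O(n^{1/3}). \qedhere
\]
\end{proof}

\end{document}
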